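\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\usepackage{braket}
\usepackage{cite}

\begin{document}
\title[Ultracold molecules in exponential traps]{Ultracold molecules in exponential traps: rotational coherences without a magic condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superpositions of rotational states of trapped polar molecules dephase because the states experience different potentials. The best remedy at present is a magic wavelength, but this cannot be exact for many levels at once. Here, we show theoretically that the dephasing can be removed without equalising the polarisabilities. When gravity holds a molecule against three exponential walls of repulsive light, the potentials of all the stretched rotational states are exact translates of one another. Every transition frequency is then independent of the motional state and of the laser intensities. We derive a lower bound on the Ramsey contrast that holds for any number of levels and any intensity noise, and that does not decay with time unless the molecule is heated. For CaF at $1~\mu$K, with a 1\% polarisability anisotropy, the contrast stays above 0.98. We also bound the effect of imperfect walls. With a 1\% error in their decay constant, and an estimated residual anisotropy, the trap-induced dephasing time exceeds 19~s for all pairs of levels up to $N=10$. The corresponding prediction for a magic-wavelength tweezer is 0.9~s.
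\end{abstract}

\maketitle

\noindent
The rotational levels of a polar molecule form a long ladder of stable states, linked by microwave transitions and by dipolar interactions. They can represent spins, qudits or the sites of a synthetic dimension~\cite{Cornish2024,Sundar2018,Sawant2020}. These uses require the levels to stay in phase while the molecule is confined. Blackmore \textit{et al.}~\cite{Blackmore2019} identified the variation of the transition frequency across the trap as the main obstacle. By selecting hyperfine states with similar trapping potentials, they obtained coherence times of 0.61(3)~ms for magnetically trapped CaF and 0.75(6)~ms for optically trapped RbCs.

Later work has matched the potentials more closely. In a magnetic trap, two states of CaF whose moments agree to a few parts per million gave 6.4(8)~ms, with a projection of 1.4~s for a small cloud at $5~\mu$K~\cite{Caldwell2020}. In optical traps, a magic polarisation cancels the leading differential light shift~\cite{Kotochigova2010,Seesselberg2018,Park2023}, and has given 93(7)~ms for CaF in tweezers~\cite{Burchesky2021}.

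The longest times have been reached at magic wavelengths~\cite{Bause2020,Guan2021,Gregory2024}, where the record for two levels of RbCs is 15(6)~s~\cite{Ruttley2025,Gregory2026}. However, each pair of levels has a slightly different magic wavelength. Hepworth \textit{et al.}~\cite{Hepworth2025} demonstrated second-scale coherence among three levels. For the levels $N=0$ to 10 they predicted a dephasing time of about 0.9~s, provided the intensity noise is reduced to 0.1\%. The same mismatch affects experiments on molecular synthetic dimensions~\cite{Raghuram2026}. For CaF, Tarbutt~\cite{Tarbutt2026} has recently calculated that the anisotropic polarisability vanishes near 460~nm, where the light is repulsive and Raman scattering is very weak. In all these approaches, whatever difference remains between the potentials turns thermal motion and intensity noise into dephasing.

We follow a different route, which draws on work with atoms supported against gravity by repulsive light~\cite{Cook1982,Wallis1992}. Pyramidal and cube-corner traps made from evanescent waves were proposed in~\cite{Dowling1995,Ovchinnikov1996}, and traps made from light sheets gave hyperfine coherence times of several seconds~\cite{Davidson1995}. Two properties of an exponential mirror are well known. Changing its intensity is equivalent to displacing it~\cite{Henkel1994a,Henkel1994b}, and the mean scattering rate of an atom bouncing on it does not depend on the energy of the atom~\cite{Soding1995,Grimm2000}. To our knowledge, they have not been used to obtain an exact cancellation of dephasing, or the bounds on coherence given below.

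In this paper we show that gravity and three exponential walls protect the whole ladder of stretched rotational states. In section~\ref{sec:dephasing} we explain why such protection is impossible in an attractive trap, and why the exponential shape is needed. In section~\ref{sec:levels} we describe the light fields and solve for the state dependence of the motion. In section~\ref{sec:ramsey} we bound the Ramsey contrast, first for ideal walls and then for imperfect ones, and evaluate the bounds for CaF. Finally, we discuss what an experiment would require. All our results are analytical; we report no measurements or simulations.

\section{Dephasing of trapped molecules}\label{sec:dephasing}

Consider two internal states whose optical potentials differ by a constant factor $\lambda$. In a dark harmonic trap, a mode of frequency $\omega$ containing $n$ quanta shifts the transition energy by $(\sqrt{\lambda}-1)\hbar\omega(n+\frac12)$. A sample at temperature $T_{\rm mol}$ therefore has a spread of transition energies of order $|\lambda-1|k_{\rm B}T_{\rm mol}$. We ask whether some other trap can have $\lambda\neq1$ and yet a transition energy that depends on neither motion nor intensity.

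No attractive trap can do so. Write the motional Hamiltonian as $p^2/2m+V(\vec r)-\eta\,a(\vec r)$, where $\eta$ is proportional to the laser power, $a\geq0$, and $V$ is any state-independent potential for which a ground state exists. The ground-state energy $\mathcal E(\eta)$ is a minimum of linear functions of $\eta$, so it is concave, and $\mathcal E'(\eta)=-\langle a\rangle$. Label the states so that $\lambda>1$. The transition shift $\delta=\mathcal E(\lambda\eta)-\mathcal E(\eta)$ then obeys
\begin{equation}
\eta\frac{{\rm d}\delta}{{\rm d}\eta}=\lambda\eta\,\mathcal E'(\lambda\eta)-\eta\,\mathcal E'(\eta)\leq-(\lambda-1)\,\eta\langle a\rangle .
\label{eq:nogo}
\end{equation}
Whatever the shape of the trap, its sensitivity to fractional changes of power is at least the full first-order differential light shift. In an attractive trap of this kind, a magic condition is unavoidable.

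Now let a constant force $f$ press the molecule against a repulsive wall $\eta u(x)$, where $u$ is positive, decreasing and strictly convex. A classical molecule at rest sits at the point $x_\eta$ where $\eta u'=-f$, and has energy $\mathcal E=\eta u(x_\eta)+fx_\eta$. It follows that $\eta\mathcal E'=\eta u(x_\eta)=f/\kappa_{\rm loc}(x_\eta)$, where $\kappa_{\rm loc}=-u'/u$ is the local decay constant. Hence
\begin{equation}
\eta\frac{{\rm d}\delta}{{\rm d}\eta}=\frac{f}{\kappa_{\rm loc}(x_{\lambda\eta})}-\frac{f}{\kappa_{\rm loc}(x_{\eta})} .
\label{eq:unique}
\end{equation}
This vanishes for all $\lambda$ near 1 and all $\eta$ in some range only if $\kappa_{\rm loc}$ is constant at the corresponding positions. The exponential is thus the only candidate, even for a molecule at rest. We now show that it also works for arbitrary quantum motion in three dimensions.

\section{Energy levels in an exponential trap}\label{sec:levels}

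We choose orthonormal axes $\vec e_1,\vec e_2,\vec e_3$, with coordinates $x_1,x_2,x_3$, such that the upward vertical is $\hat z=(\vec e_1+\vec e_2+\vec e_3)/\sqrt3$. Wall $j$ has an intensity proportional to $e^{-\kappa x_j}$, so the three walls form the lowest corner of a tilted cube. The gravitational energy is
\begin{equation}
mgz=\kappa w\,(x_1+x_2+x_3),\qquad w=\frac{mg}{\sqrt3\,\kappa}.
\label{eq:w}
\end{equation}

\subsection{Light fields and internal states}

The walls are made from waves of the form
\begin{equation}
\vec E\propto\vec\epsilon\,\exp\left(i\beta\,\vec n\cdot\vec r-\kappa x_j/2\right),\qquad\beta^2=k^2+\kappa^2/4,
\label{eq:wave}
\end{equation}
where $k$ is the vacuum wavenumber and the real unit vectors $\vec\epsilon$, $\vec n$ and $\vec e_j$ are mutually perpendicular. This field satisfies $\nabla^2\vec E=-k^2\vec E$ and $\nabla\cdot\vec E=0$, so it is an exact solution of Maxwell's equations. It is the field of a transverse-electric evanescent wave.

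We apply a uniform magnetic field along $\vec e_3$. Walls 1 and 2 are single waves polarised along $\vec e_3$, travelling along $\vec e_2$ and $\vec e_1$ respectively. Wall 3 is a pair of equally intense waves polarised along $\vec e_1$ and $\vec e_2$. The four waves are offset in frequency, avoiding internal resonances, so that their interference terms average away.

We use the effective molecular Hamiltonian of~\cite{Blackmore2019}, with rotational, hyperfine, Zeeman and AC Stark terms. Linearly polarised light of intensity $I$ contributes
\begin{equation}
H_{\rm AC}=-\frac{I}{2\epsilon_0c}\left[\alpha^{(0)}+\alpha^{(2)}P_2(\cos\theta)\right],
\end{equation}
where $\theta$ is the angle between the polarisation and the internuclear axis. Let $\theta_j$ be the angle between that axis and $\vec e_j$. Since $P_2(\cos\theta_1)+P_2(\cos\theta_2)=-P_2(\cos\theta_3)$, the light shift of each wall is symmetric about $\vec e_3$. The full Hamiltonian therefore conserves the total angular momentum projection $M_F$.

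We work with the stretched states $\ket N$, in which the rotation and all the spins have their largest projections along $\vec e_3$~\cite{Blackmore2019,Caldwell2020}. Within rotational level $N$, no other state has this value of $M_F$. So $\ket N$ is an eigenstate at every position and time, and its light shift is linear in each intensity, as observed for parallel polarisation in~\cite{Hepworth2025}. Here we neglect only the optical coupling to level $N+2$, which acts in second order across a gap of at least six times the rotational constant.

The polarisabilities of $\ket N$ in the three walls are
\begin{equation}
\alpha_{N1}=\alpha_{N2}=\alpha^{(0)}-c_N\alpha^{(2)},\qquad\alpha_{N3}=\alpha^{(0)}+\tfrac12c_N\alpha^{(2)},
\label{eq:alphas}
\end{equation}
with $c_N=N/(2N+3)$. We need this form only for numerical examples. The derivations allow any dependence of $\alpha_{Nj}$ on $N$, including the small corrections that prevent a wavelength from being magic for many levels. They require only that every $\alpha_{Nj}$ is negative, so that the walls repel.

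\subsection{Motional states}

Let $\ket{N_0}$ be the state in which the molecule is prepared, and define $\lambda_{Nj}=\alpha_{Nj}/\alpha_{N_0j}>0$. The motion in state $\ket N$ is governed by
\begin{equation}
H_N(t)=E_N+\frac{p^2}{2m}+\sum_{j=1}^3\left[\kappa wx_j+\lambda_{Nj}U_j(t)e^{-\kappa x_j}\right].
\label{eq:HN}
\end{equation}
Here $E_N$ is the internal energy without light, and the $U_j(t)$ are arbitrary positive functions of time. They describe intensity noise of any size and spectrum. They also describe vibration or transport of the trap, because moving wall $j$ by $X(t)$ multiplies $U_j$ by $e^{\kappa X(t)}$. We write $H(t)=H_{N_0}(t)-E_{N_0}$.

Define a displacement and the corresponding translation operator by
\begin{equation}
\vec d_N=\frac1\kappa\sum_j\vec e_j\ln\lambda_{Nj},\qquad D_N=e^{-i\vec p\cdot\vec d_N/\hbar}.
\end{equation}
Conjugation by $D_N$ replaces $x_j$ by $x_j+\kappa^{-1}\ln\lambda_{Nj}$. This cancels the factor $\lambda_{Nj}$ in each wall, adds $w\ln\lambda_{Nj}$ to each gravitational term, and leaves the kinetic energy unchanged. Therefore
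\begin{equation}
D_N^\dagger H_N(t)D_N=H(t)+\tilde E_N,\qquad\tilde E_N=E_N+w\sum_j\ln\lambda_{Nj}.
\label{eq:main}
\end{equation}
Neither $D_N$ nor $\tilde E_N$ contains the intensities or the time. The propagators $\mathcal U_N$ of $H_N$ and $\mathcal U$ of $H$ are consequently related by
\begin{equation}
\mathcal U_N(t)=e^{-i\tilde E_Nt/\hbar}\,D_N\,\mathcal U(t)\,D_N^\dagger .
\label{eq:prop}
\end{equation}

Equations~\eref{eq:main} and \eref{eq:prop} are our central result. All the rotational states have the same motional spectrum, anharmonicity included. Each is shifted by a constant fixed by gravity, the decay length and a ratio of polarisabilities. Once the fixed translations are undone, the rotation and the motion evolve independently.

The physical reason is that the light shift of an exponential wall is proportional to the force it exerts. The accumulated phase therefore measures the impulse delivered by the wall, and over a long time this impulse must balance that of gravity. In particular, $\langle[H,p_j]\rangle=0$ in any stationary state, which gives
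\begin{equation}
\langle U_je^{-\kappa x_j}\rangle=w .
\label{eq:balance}
\end{equation}
The total mean light shift is $W=3w=\sqrt3\,mg/\kappa$, whatever the temperature or laser power.

\section{Ramsey interferometry}\label{sec:ramsey}

We take the microwave pulses to be instantaneous and uniform across the sample. The first pulse prepares a superposition of $\ket{N_0}$ and $\ket N$ with a common motional wavefunction $\psi_0$. After a time $t$, the fringe contrast is the modulus of the overlap~\cite{Andersen2003}
\begin{equation}
C_N(t)=e^{i\tilde E_Nt/\hbar}\braket{\mathcal U(t)\psi_0|\mathcal U_N(t)\psi_0}.
\label{eq:C}
\end{equation}
We bound ${\rm Re}\,C_N$, which controls the phase of the fringes as well as their contrast. Mixed states and noise are included by averaging all inner products over the initial state and over experimental runs. The triangle and Cauchy--Schwarz inequalities remain valid for these averaged inner products.

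The same quantities control a superposition of many levels. If the initial internal state is $\sum_Nb_N\ket N$, the overlap of the evolved state with the ideal product state $\sum_Nb_Ne^{-i\tilde E_Nt/\hbar}\ket N\otimes\mathcal U\psi_0$ is $\sum_N|b_N|^2C_N$. So the fidelity of the internal state is at least $(\min_N{\rm Re}\,C_N)^2$ whenever this minimum is positive, however many levels take part.

We measure the departure from a magic condition by
\begin{equation}
\ell=\kappa|\vec d_N|=\Big[\sum_j(\ln\lambda_{Nj})^2\Big]^{1/2}.
\end{equation}
We write $\psi_t=\mathcal U(t)\psi_0$, and denote by $\sigma_t$ the root-mean-square momentum along $\vec d_N$ in this state. Since $|e^{iy}-1|\leq|y|$ for real $y$,
\begin{equation}
\|(D_N-1)\psi_t\|=\|(D_N^\dagger-1)\psi_t\|\leq s_t,\qquad s_t=\frac{\ell\,\sigma_t}{\hbar\kappa}.
\label{eq:s}
\end{equation}

\subsection{Ideal walls}

Equation~\eref{eq:prop} gives $C_N=\braket{\psi_t|D_N\mathcal UD_N^\dagger\psi_0}$. The difference between the two vectors is
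\begin{equation}
D_N\mathcal UD_N^\dagger\psi_0-\psi_t=D_N\mathcal U(D_N^\dagger-1)\psi_0+(D_N-1)\psi_t ,
\end{equation}
which has norm at most $s_0+s_t$. For unit vectors, ${\rm Re}\braket{a|b}=1-\frac12\|a-b\|^2$. We thus obtain, for every initial state and every history of the intensities,
\begin{equation}
{\rm Re}\,C_N(t)\geq1-\tfrac12(s_0+s_t)^2 .
\label{eq:ideal}
\end{equation}
The bound depends only on the momentum spread at the two pulses. Nothing accumulates between them, and noise can matter only by heating the molecule.

Next, suppose that the intensities are constant during each run, though they may differ between runs, and that the molecule starts in thermal equilibrium. Then $\sigma_t=\sigma$ is constant. We bound it by an argument of the Falk--Bruch type~\cite{Falk1969,Dyson1978}. Let $\ket n$ be the eigenstates of $H$, with energies $\mathcal E_n$ and Boltzmann weights $\rho_n$. Let $X$ and $P$ be the position and momentum along $\vec d_N$. For each pair of states put $y=(\mathcal E_{n'}-\mathcal E_n)/(2k_{\rm B}T_{\rm mol})$ and $L=(\rho_n-\rho_{n'})/(2y)>0$. Pairs of equal energy can be omitted, because $P_{nn'}=im(\mathcal E_n-\mathcal E_{n'})X_{nn'}/\hbar$. Then
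\begin{equation}
\sigma^2=\tfrac12\sum_{nn'}(\rho_n+\rho_{n'})|P_{nn'}|^2=\sum_{nn'}L|P_{nn'}|^2\,y\coth y .
\end{equation}
The identity $\sum_{nn'}(\rho_n-\rho_{n'})(\mathcal E_{n'}-\mathcal E_n)|A_{nn'}|^2=\langle[A,[H,A]]\rangle$, applied to $A=X$ and $A=P$, gives
\begin{equation}
\sum_{nn'}L|P_{nn'}|^2=mk_{\rm B}T_{\rm mol},\qquad\sum_{nn'}L|P_{nn'}|^2y^2=\frac{\hbar^2m\omega^2}{4k_{\rm B}T_{\rm mol}}.
\end{equation}
Here $m\omega^2$ is the mean curvature of the potential along $\vec d_N$. By equation~\eref{eq:balance} it equals $\kappa^2w$, so $\omega=(g\kappa/\sqrt3)^{1/2}$, which is also the frequency of small oscillations. Using $y\coth y\leq1+|y|$ and the Cauchy--Schwarz inequality, we find $\sigma^2\leq m(k_{\rm B}T_{\rm mol}+\hbar\omega/2)$. Equation~\eref{eq:ideal} becomes
\begin{equation}
{\rm Re}\,C_N(t)\geq1-\frac{2m\ell^2}{\hbar^2\kappa^2}\left(k_{\rm B}T_{\rm mol}+\frac{\hbar\omega}{2}\right)\qquad\text{for all }t .
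\label{eq:thermal}
\end{equation}

This bound is useful when the displacement is smaller than the thermal de Broglie wavelength. For larger displacements the fringes are weaker, but they still never die away. Expanding in eigenstates,
\begin{equation}
C_N(t)=\sum_{nn'}\rho_n|\bra nD_N\ket{n'}|^2e^{i(\mathcal E_n-\mathcal E_{n'})t/\hbar}.
\end{equation}
All the coefficients are non-negative, so the long-time average satisfies
\begin{equation}
\overline{C_N}\geq\sum_n\rho_n|\bra nD_N\ket n|^2\geq|{\rm Tr}\,\rho D_N|^2>0 .
\label{eq:line}
\end{equation}
The last inequality holds because a thermal density matrix is positive in the position representation. The trace does not depend on the $U_j$, since changing them only translates $\rho$. For \emph{any} positive polarisability ratios, the spectrum therefore contains a line of zero width at $(\tilde E_N-E_{N_0})/h$. Its weight is at least a Debye--Waller factor, which tends to $\exp(-mk_{\rm B}T_{\rm mol}\ell^2/\hbar^2\kappa^2)$ in the classical limit.

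\subsection{Imperfect walls}

We now replace the potential of wall $j$ in equation~\eref{eq:HN} by $\lambda_{Nj}u_j$, where
\begin{equation}
u_j(\vec r,t)=U_j(t)\,e^{-\kappa x_j+\chi_j(\vec r,t)},\qquad|\nabla\chi_j|\leq\varepsilon\kappa,\qquad\varepsilon<1/\sqrt3 .
\label{eq:imperfect}
\end{equation}
The functions $\chi_j$ are otherwise arbitrary. They describe tilt, curvature, roughness and errors in the decay constant, all of which may fluctuate. The motion need no longer be separable. We will show that
\begin{equation}
{\rm Re}\,C_N(t)\geq1-\tfrac12\left[s_t+\sqrt{s_0^2+2\Gamma(t)}\right]^2,
\label{eq:robust}
\end{equation}
where
\begin{equation}
\Gamma(t)=\frac{2\sinh(\varepsilon\ell/2)}{1-\sqrt3\,\varepsilon}\,\frac W\hbar\left(t+\frac{\Delta p}{mg}\right).
\label{eq:Gamma}
\end{equation}
Here $\Delta p$ is the change in mean vertical momentum between the pulses, for whichever of the two internal states gives the larger value.

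Define $\phi_t=e^{i\tilde E_Nt/\hbar}D_N^\dagger\,\mathcal U_N(t)\psi_0$, so that $C_N=\braket{\psi_t|D_N\phi_t}$. The states $\psi_t$ and $\phi_t$ evolve with the same kinetic and gravitational terms, and with optical potentials
\begin{equation}
u=\sum_ju_j\qquad\text{and}\qquad\tilde u=\sum_ju_j\,e^{\chi_j(\vec r+\vec d_N,t)-\chi_j(\vec r,t)}
\end{equation}
respectively. Each exponent has magnitude at most $\varepsilon\kappa|\vec d_N|=\varepsilon\ell$. Hence $e^{-\varepsilon\ell}\leq\tilde u/u\leq e^{\varepsilon\ell}$, or equivalently $|\tilde u-u|\leq2\sinh(\varepsilon\ell/2)\sqrt{\tilde uu}$. The Schr\"odinger equation and the Cauchy--Schwarz inequality then give
\begin{equation}
\hbar\left|\frac{\rm d}{{\rm d}t}\braket{\phi_t|\psi_t}\right|=|\bra{\phi_t}(\tilde u-u)\ket{\psi_t}|\leq2\sinh(\varepsilon\ell/2)\sqrt{\langle\tilde u\rangle_\phi\langle u\rangle_\psi}\,.
\label{eq:rate}
\end{equation}

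Gravity limits the time integrals of both expectation values. Equation~\eref{eq:imperfect} implies $-\partial_zu_j\geq\kappa(1/\sqrt3-\varepsilon)u_j$. Ehrenfest's theorem therefore gives
\begin{equation}
\frac{{\rm d}\langle p_z\rangle_\psi}{{\rm d}t}\geq-mg+\frac{\kappa}{\sqrt3}(1-\sqrt3\,\varepsilon)\langle u\rangle_\psi ,
\end{equation}
and integration yields
\begin{equation}
\int_0^t\langle u\rangle_\psi\,{\rm d}t'\leq\frac{W}{1-\sqrt3\,\varepsilon}\left(t+\frac{\Delta p}{mg}\right).
\label{eq:impulse}
\end{equation}
The same bound holds for $\langle\tilde u\rangle_\phi$, because each term of $\tilde u$ is a constant multiple of a translate of $u_j$.

We integrate equation~\eref{eq:rate} and apply the Cauchy--Schwarz inequality to the time integral. By equation~\eref{eq:impulse}, $\braket{\phi_t|\psi_t}$ changes by at most $\Gamma(t)$. Since $\|\phi_0-\psi_0\|\leq s_0$, we have $\|\phi_t-\psi_t\|^2\leq s_0^2+2\Gamma$. Finally, $\|D_N\phi_t-\psi_t\|\leq\|\phi_t-\psi_t\|+s_t$, which establishes equation~\eref{eq:robust}. Setting $\varepsilon=0$ recovers equation~\eref{eq:ideal}.

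For small errors the bound falls at the rate $\varepsilon\ell W/\hbar$. This contains the product of the shape error and the polarisability mismatch, so the two forms of protection multiply. It does not contain the temperature, the trap depth or the size of the intensity noise.

Two further imperfections are easily included. The first is an additional potential $v_N(\vec r,t)$, from stray light, surfaces or field gradients. Suppose that $|\partial_zv|\leq mg'$ for both states, and that $|v_N(\vec r+\vec d_N,t)-v_{N_0}(\vec r,t)-v_{\rm c}|\leq v_*$ for some constant $v_{\rm c}$. The same steps then apply with $v_{\rm c}$ added to $\tilde E_N$, with $t$ replaced by $(1+g'/g)t$ in equation~\eref{eq:Gamma}, and with $v_*t/\hbar$ added to $\Gamma$. The second is the finite height and width of real walls. If the true potential differs from the model by $\Delta V$, the wavefunction changes in norm by at most $\hbar^{-1}\int\|\Delta V\psi\|\,{\rm d}t'$, where $\psi$ is the model wavefunction. Equation~\eref{eq:imperfect} therefore matters only in the region that the molecules visit.

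\subsection{CaF}

We consider light near 460~nm, where the calculations of~\cite{Tarbutt2026} give $\alpha^{(0)}<0$ and a zero of $\alpha^{(2)}$. We choose a decay length $\kappa^{-1}=1~\mu$m. With $m=9.79\times10^{-26}$~kg, we find $\omega=2\pi\times379$~Hz and $W=h\times2.51~{\rm kHz}=k_{\rm B}\times0.12~\mu$K. Equation~\eref{eq:thermal} reads
\begin{equation}
{\rm Re}\,C_N(t)\geq1-\ell^2\,\frac{T_{\rm mol}+9.1~{\rm nK}}{4.1~{\rm nK}} .
\end{equation}

Suppose first that the wavelength is set only roughly, so that $|\alpha^{(2)}/\alpha^{(0)}|\leq0.01$. Since $0\leq c_N<1/2$, equation~\eref{eq:alphas} gives $\ell<0.0076$ for every pair of stretched states. At $1~\mu$K the contrast then exceeds 0.98 at all times. A dark harmonic trap with the same light and temperature would have a frequency spread of up to about 100~Hz, and would dephase in milliseconds.

With imperfect walls it is best to tune close to the zero of $\alpha^{(2)}$. The remaining mismatch comes from the rotational structure of the optical transitions, and we only estimate its size. The rotational constants of the X and A states differ by about $5\times10^{-3}~{\rm cm}^{-1}$~\cite{Kaledin1999}. At $N=10$ this changes the detuning, about $5200~{\rm cm}^{-1}$, by a fraction $10^{-4}$. Allowing this much for each wall gives $\ell\approx2\times10^{-4}$.

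We take this value of $\ell$ and assume that the momentum spread in each state stays below that of a $1~\mu$K sample. Then $s_0,s_t<2.3\times10^{-3}$ and $\Delta p/mg<3$~ms. For $\varepsilon=10^{-2}$, equation~\eref{eq:Gamma} gives ${\rm d}\Gamma/{\rm d}t=0.032~{\rm s}^{-1}$, and the contrast stays above $1/e$ for at least 19~s. For $\varepsilon=10^{-3}$ it does so for at least 190~s. These are worst-case values over all wall shapes and intensity fluctuations that meet the assumptions. Table~\ref{tab:compare} compares them with earlier results.

\begin{table}
\caption{\label{tab:compare}Rotational coherence times without spin echo. The calculated entries include only dephasing by the trap. The last two rows are lower bounds that assume $\kappa^{-1}=1~\mu$m and $\ell=2\times10^{-4}$.}
\small
\begin{tabular}{@{}llll}
\br
Trap & Levels & Time & Status\\
\mr
Magnetic, CaF~\cite{Blackmore2019} & two & 0.61(3)~ms & measured\\
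Optical, RbCs~\cite{Blackmore2019} & two & 0.75(6)~ms & measured\\
Magnetic, CaF~\cite{Caldwell2020} & two & 6.4(8)~ms & measured\\
Magic angle, CaF~\cite{Burchesky2021} & two & 93(7)~ms & measured\\
Magic wavelength, RbCs~\cite{Ruttley2025} & two & 15(6)~s & measured\\
Magic wavelength, RbCs, 0.1\% noise~\cite{Hepworth2025} & $N\leq10$ & 0.9~s & calculated\\
\mr
Exponential walls, $\varepsilon=0$ & any number & no decay & calculated\\
Exponential walls, CaF, $\varepsilon=10^{-2}$ & $N\leq10$ & $>19$~s & calculated\\
Exponential walls, CaF, $\varepsilon=10^{-3}$ & $N\leq10$ & $>190$~s & calculated\\
\br
\end{tabular}
\end{table}

Photon scattering is weak because the mean light shift is fixed at $W$. For ground-state CaF at 459.1~nm, the calculated Rayleigh and Raman rates per unit light shift are 13.2 and $0.005~{\rm s^{-1}\,mK^{-1}}$~\cite{Tarbutt2026}. In our trap these become $1.6\times10^{-3}~{\rm s}^{-1}$ and $6\times10^{-7}~{\rm s}^{-1}$. Even if every scattered photon destroyed the coherence, the limit would be about 600~s.

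\subsection{Summary}

For ideal walls, unequal polarisabilities cause a fixed frequency shift and a bounded loss of contrast, but no decay. This holds for all stretched states simultaneously, using one optical wavelength and without cooling to the motional ground state. For imperfect walls, the decay rate is bounded by approximately $\varepsilon\ell W/\hbar$. With 1\% shape errors, our bound for the levels $N\leq10$ of CaF is about twenty times the dephasing time predicted for the same levels in a magic-wavelength tweezer.

\section{Outlook and conclusion}

\subsection{Building the trap}

The main challenge is to make clean walls, and the values of $\varepsilon$ used above are targets, not demonstrated performance. Evanescent waves have the exponential form naturally, but bring surface forces and scattered light. A free-standing light sheet avoids the surface. For example, the profile $u_{\max}\,{\rm sech}^2(\kappa x/2)$ has $\kappa_{\rm loc}=\kappa(1-u/u_{\max})^{1/2}$, which is within 1\% of $\kappa$ below about 2\% of the peak. Diffraction limits the useful length of such a sheet. At $1~\mu$K a molecule typically travels $k_{\rm B}T_{\rm mol}/\kappa w=25~\mu$m from each wall, so colder samples would need much smaller walls. They could be obtained by adiabatic release from tweezers.

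The trap gives no protection against disturbances of other kinds. At room temperature, blackbody radiation limits the lifetime of CaF to about 4.5~s~\cite{Williams2018}, so the longer times in table~\ref{tab:compare} need cold surroundings. Stray electric fields must be controlled, as must the magnetic field. The $g$-factors measured in~\cite{Caldwell2020} imply sensitivities of up to $430~{\rm Hz\,G^{-1}}$ among the levels $N\leq10$. A coherence time of 100~s then requires a stability of about $5~\mu$G, relaxing to 0.5~mG for the pair $N=1,2$. The polarisation and wavelength must also be stable, because they set the ratios $\lambda_{Nj}$. By equation~\eref{eq:main}, a fractional change of $10^{-6}$ in one ratio shifts the transition by 0.8~mHz.

Gravity provides only gentle confinement, so the trap is better suited to storage, transport and spectroscopy than to strong dipolar coupling. The derivation holds unchanged for any stronger force that is uniform and independent of the internal state.

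\subsection{Concluding remarks}

Long rotational coherence has so far been sought by making the potentials of different states equal. It is enough to make them translates of one another. We have shown that gravity and three exponential walls achieve this exactly for the whole stretched ladder, for any values of the repulsive polarisabilities and any time dependence of the intensities. We have also bounded the dephasing that remains when the walls are imperfect. The exact results hold within the standard effective Hamiltonian. The finite times quoted for CaF depend in addition on an assumed wall quality and an estimated polarisability mismatch, and await an experimental test.

\section*{References}
\begin{thebibliography}{99}
\bibitem{Cornish2024} Cornish S L, Tarbutt M R and Hazzard K R A 2024 \textit{Nat. Phys.} \textbf{20} 730
\bibitem{Sundar2018} Sundar B, Gadway B and Hazzard K R A 2018 \textit{Sci. Rep.} \textbf{8} 3422
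\bibitem{Sawant2020} Sawant R \textit{et al} 2020 \textit{New J. Phys.} \textbf{22} 013027
\bibitem{Blackmore2019} Blackmore J A \textit{et al} 2019 \textit{Quantum Sci. Technol.} \textbf{4} 014010 (arXiv:1804.02372)
\bibitem{Caldwell2020} Caldwell L \textit{et al} 2020 \textit{Phys. Rev. Lett.} \textbf{124} 063001
\bibitem{Kotochigova2010} Kotochigova S and DeMille D 2010 \textit{Phys. Rev.} A \textbf{82} 063421
\bibitem{Seesselberg2018} See{\ss}elberg F \textit{et al} 2018 \textit{Phys. Rev. Lett.} \textbf{121} 253401
\bibitem{Park2023} Park A J \textit{et al} 2023 \textit{Phys. Rev. Lett.} \textbf{131} 183401
\bibitem{Burchesky2021} Burchesky S \textit{et al} 2021 \textit{Phys. Rev. Lett.} \textbf{127} 123202
\bibitem{Bause2020} Bause R \textit{et al} 2020 \textit{Phys. Rev. Lett.} \textbf{125} 023201
\bibitem{Guan2021} Guan Q, Cornish S L and Kotochigova S 2021 \textit{Phys. Rev.} A \textbf{103} 043311
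\bibitem{Gregory2024} Gregory P D \textit{et al} 2024 \textit{Nat. Phys.} \textbf{20} 415
\bibitem{Ruttley2025} Ruttley D K, Hepworth T R, Guttridge A and Cornish S L 2025 \textit{Nature} \textbf{637} 827
\bibitem{Gregory2026} Gregory P D, Mortlock J M, Ruttley D K and Cornish S L 2026 arXiv:2607.25519
\bibitem{Hepworth2025} Hepworth T R \textit{et al} 2025 \textit{Nat. Commun.} \textbf{16} 7131 (arXiv:2412.15088)
\bibitem{Raghuram2026} Raghuram A P \textit{et al} 2026 arXiv:2604.00745
\bibitem{Tarbutt2026} Tarbutt M R 2026 arXiv:2609.33475
\bibitem{Cook1982} Cook R J and Hill R K 1982 \textit{Opt. Commun.} \textbf{43} 258
\bibitem{Wallis1992} Wallis H, Dalibard J and Cohen-Tannoudji C 1992 \textit{Appl. Phys.} B \textbf{54} 407
\bibitem{Dowling1995} Dowling J P and Gea-Banacloche J 1995 \textit{Phys. Rev.} A \textbf{52} 3997
\bibitem{Ovchinnikov1996} Ovchinnikov Yu B, S\"oding J and Grimm R 1996 \textit{Proc. SPIE} \textbf{2799} (doi:10.1117/12.239872)
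\bibitem{Davidson1995} Davidson N, Lee H J, Adams C S, Kasevich M and Chu S 1995 \textit{Phys. Rev. Lett.} \textbf{74} 1311
\bibitem{Henkel1994a} Henkel C, Courtois J-Y, Kaiser R, Westbrook C and Aspect A 1994 \textit{Laser Phys.} \textbf{4} 1042 (arXiv:quant-ph/0301080)
\bibitem{Henkel1994b} Henkel C, Steane A M, Kaiser R and Dalibard J 1994 \textit{J. Phys. II France} \textbf{4} 1877
\bibitem{Soding1995} S\"oding J, Grimm R and Ovchinnikov Yu B 1995 \textit{Opt. Commun.} \textbf{119} 652
\bibitem{Grimm2000} Grimm R, Weidem\"uller M and Ovchinnikov Yu B 2000 \textit{Adv. At. Mol. Opt. Phys.} \textbf{42} 95
\bibitem{Andersen2003} Andersen M F, Kaplan A and Davidson N 2003 \textit{Phys. Rev. Lett.} \textbf{90} 023001
\bibitem{Falk1969} Falk H and Bruch L W 1969 \textit{Phys. Rev.} \textbf{180} 442
\bibitem{Dyson1978} Dyson F J, Lieb E H and Simon B 1978 \textit{J. Stat. Phys.} \textbf{18} 335
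\bibitem{Kaledin1999} Kaledin L A, Bloch J C, McCarthy M C and Field R W 1999 \textit{J. Mol. Spectrosc.} \textbf{197} 289
\bibitem{Williams2018} Williams H J \textit{et al} 2018 \textit{Phys. Rev. Lett.} \textbf{120} 163201
\end{thebibliography}
\end{document}
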